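\documentclass[11pt]{article}

\title{Grassmannians and the $\mathcal M$-gap conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{corint}[thm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{fact}[prop]{Fact}
\newtheorem{que}{Question}
\newtheorem{con}{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\def\Ind{\setbox0=\hbox{$x$}\kern\wd0\hbox to 0pt{\hss$\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$\smile$\hss}\kern\wd0}
\def\Notind{\setbox0=\hbox{$x$}\kern\wd0\hbox to 0pt{\mathchardef
\nn=12854\hss$\nn$\kern1.4\wd0\hss}\hbox to 0pt{\hss$\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$\smile$\hss}\kern\wd0}
\def\ind{\mathop{\Ind}\nolimits}
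\def\dep{\mathop{\Notind}\nolimits}

\newcommand{\M}{\mathcal M}
\newcommand{\tp}{{\rm tp}}
\newcommand{\stp}{{\rm stp}}
\newcommand{\dcl}{{\rm dcl}}
\newcommand{\acl}{{\rm acl}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Aut}{{\rm Aut}}

\begin{document}

\maketitle

\begin{abstract}
We settle Newelski's $\M$-gap conjecture, which says that the
$\M$-rank of an orbit in a small profinite structure is either
finite or $\infty$. It is true for $m$-stable structures. In general
it is false: every countable ordinal is the rank of an orbit. The
same answers hold for types in small stable theories.
\end{abstract}

\bigskip
In what follows $(X,G)$ is a small profinite structure. This means
that $X$ is the inverse limit of a sequence of finite sets, $G$ is a
closed group of homeomorphisms of $X$ respecting the inverse system,
and $G$ has only countably many orbits on each $X^n$. For a finite
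set $A$, $G_A$ is its pointwise stabilizer and $o(a/A)$ is the
$G_A$-orbit of $a$. We write $a\ind_A B$, and say that $a$ is
($m$-)independent from $B$ over $A$, if $o(a/AB)$ is open in
$o(a/A)$. The $\M$-rank is the associated foundation rank:
$\M(a/A)\geq\beta+1$ iff $\M(a/B)\geq\beta$ for some finite
$B\supseteq A$ with $a\dep_A B$. The structure is \emph{$m$-stable}
if no orbit has rank $\infty$. These notions come from Newelski's
work on Vaught's conjecture for superstable theories, where $G$ acts
on strong types; see \cite{N2,N3}. He proposed the following, first
for types in small stable theories \cite{N1} and then in the present
setting.

\begin{con}[$\M$-gap conjecture]\label{C1}
There is no orbit with $\omega\leq\M(a/A)<\infty$.
\end{con}

\noindent Newelski confirmed it for superstable theories with fewer
than $2^{\aleph_0}$ countable models (see \cite{N2}) and under
$m$-normality, an analogue of one-basedness \cite{N1}. Wagner
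\cite{W} proved that small $m$-stable profinite \emph{groups} have
finite rank. Krupi\'nski and Wagner \cite{KW} showed that the
analogous statement fails, even for groups in which all ranks are
ordinal, if $G$ is only required to be Polish. To our knowledge the
conjecture itself has remained open, also for $m$-stable structures.
Our main results are:

\begin{thm}\label{Thm1}
In a small $m$-stable profinite structure every orbit has finite
$\M$-rank.
\end{thm}

\begin{thm}\label{Thm2}
For every countable ordinal $\alpha$ there is a small profinite
structure having an orbit of $\M$-rank $\alpha$. In particular,
Conjecture \ref{C1} is false.
\end{thm}

Theorem \ref{Thm1} also says something about arbitrary small
structures. If $\M(a/A)<\infty$ then the structure induced by $G_A$
on $o(a/A)$ is $m$-stable, so it has finite rank. Thus an infinite
ordinal rank is always due to parameters from outside the orbit.
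For the original form of the conjecture we obtain:

\begin{corint}\label{Cor3}
{\rm (i)} If all types over finite sets in a small stable theory have
ordinal $\M$-rank, then they all have finite $\M$-rank.

{\rm (ii)} For every countable ordinal $\alpha$ there is a small
weakly minimal theory with a type of $\M$-rank $\alpha$.
\end{corint}

The idea behind Theorem \ref{Thm1} is taken from Tanovi\'c's paper
\cite{T} on the Lascar rank of superstable theories. He considers a
regular type whose independent tuples form a relatively definable
set, and names its finite-dimensional subspaces (Grassmannians). Over
its name a subspace is primitive, hence internal to a type of smaller
rank, and the binding group is 2-transitive, hence centerless. In a
profinite structure independence is an open condition, so his
definability hypothesis is automatic, while by Wagner's theorem the
groups available are abelian-by-finite. What we lack is stationarity
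and the binding group theorem. Section 2 carries out the geometric
part without stationarity, and Section 3 constructs a local
substitute for the binding group. The argument needs dependence to
be witnessed inside a finite-dimensional subspace. The examples of
Section 4 are built to violate this.

\section{Preliminaries}

References for small profinite structures are \cite{N3} and
\cite{W}. We work in $X^{eq}$. Up to interdefinability, an
\emph{element} is a point of a space $G/H$, where $H$ is a closed
subgroup containing the stabilizer of a finite tuple from $X$. So
orbits are profinite spaces, and finite sets of parameters and finite
tuples may be treated as single elements. All parameter sets are
finite; allowing imaginary parameters does not change the rank. By
$\dcl(A)$ and $\acl(A)$ we denote the classes of elements whose
$G_A$-orbit is a singleton, respectively finite. To \emph{name} $A$
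is to replace $G$ by $G_A$. A sequence is independent over $A$ if
each term is independent over $A$ from the preceding ones.

\smallskip
By smallness $G_A$ has countably many orbits on any $o(a)$. In
particular $o(a)\cap\acl(A)$ is countable. On the other hand, every
non-empty open subset of an infinite orbit is uncountable. The
following basic properties will be used without reference.

\begin{fact}[\cite{N3}]\label{F1}
\begin{enumerate}[(i)]
\item Independence is symmetric, and $a\ind_A BC$ iff $a\ind_A B$ and
$a\ind_{AB}C$. Also $a\ind_A B$ whenever $B\subset\acl(A)$, and
$a\ind_A a$ iff $a\in\acl(A)$ iff $\M(a/A)=0$.
\item $\{a'\in o(a/A)\mid a'\ind_A B\}$ is open and dense in $o(a/A)$.
\item $a\ind_A b$ iff $o(ab/A)$ is open in $o(a/A)\times o(b/A)$.
\item $\M(a/AB)\leq\M(a/A)$. If $\M(a/A)<\infty$ then equality holds
iff $a\ind_A B$, and every $\beta\leq\M(a/A)$ equals $\M(a/B)$ for
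some $B\supseteq A$.
\item $\M(a/Ab)+\M(b/A)\leq\M(ab/A)\leq\M(a/Ab)\oplus\M(b/A)$.
\end{enumerate}
\end{fact}

The only deep result we need is Wagner's theorem. In it the
structural group is a compact group of automorphisms of a metrizable
profinite group.

\begin{fact}[\cite{W}]\label{F2}
A small $m$-stable profinite group has an open abelian subgroup.
\end{fact}

\emph{From now until the end of Section 3, $(X,G)$ is $m$-stable.} By
Fact \ref{F1}(v) all elements of $X^{eq}$ then have ordinal rank.

\smallskip
Suppose that a closed subset $Z$ of an orbit is preserved by an open
subgroup of $G_B$. Then it has a \emph{name} $[Z]\in\acl(B)$, an
element whose stabilizer is the setwise stabilizer of $Z$. This
applies, for example, to every clopen subset of $o(a/B)$. Names will
play the role of canonical bases, and the rest of this section adapts
to them some familiar arguments from stability theory (cf.\
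\cite{P}).

\begin{lem}\label{Lcb}
Let $Z=o(z/Ab)$. Then $[Z]\in\dcl(Ab)$ and $z\ind_{A[Z]}b$. Moreover,
$[Z]\in\acl(Az_1\dots z_N)$ for some $z_1,\dots,z_N\in Z$ which are
independent over $Ab$.
\end{lem}
\begin{proof}
The first two assertions hold because $G_{Ab}\leq G_{A[Z]}$ and
$o(z/A[Z])=Z$. Among the finite sequences $\bar z$ from $Z$ which are
independent over $Ab$ choose one with $\M(b/A\bar z)$ minimal, and
take $y\in Z$ with $y\ind_{Ab}\bar z$. By minimality
$y\ind_{A\bar z}b$. So $V=o(y/Ab\bar z)$ is clopen both in $Z$ and in
$o(y/A\bar z)$, and $[V]\in\acl(Ab)\cap\acl(A\bar z)$.

By compactness $Z$ is a finite union of sets $V_j=g_jV$ with
$g_j\in G_{Ab}$. Choose successively a conjugate $\bar z_j$ of
$g_j\bar z$ over $Ab[V_j]$ which is independent over $Ab[V_j]$ from
the earlier ones. Since $[V_j]\in\acl(Ab)$, the concatenation of the
$\bar z_j$ is independent over $Ab$. Each $[V_j]$ is algebraic over
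$A\bar z_j$, and $[Z]$ is definable over the $[V_j]$.
\end{proof}

\begin{dfn}
An \emph{$A$-class} is a $G_A$-invariant class $\Sigma$ of elements
which contains $A$ and every element algebraic over finitely many of
its members. We write $a\ind_B\Sigma$ if $a\ind_B u$ for all
$u\in\Sigma$, and $a\in\acl(B\Sigma)$ if $a\in\acl(Bu)$ for some
$u\in\Sigma$. We say that $a$ is \emph{foreign} to $\Sigma$ over $A$
if $a\ind_D\Sigma$ for every $D\supseteq A$ with $a\ind_A D$.
\end{dfn}

\begin{cor}\label{Cpart}
If $\Sigma$ is an $A$-class then for every $b$ there is
$e\in\Sigma\cap\dcl(Ab)$ with $b\ind_{Ae}\Sigma$.
\end{cor}
\begin{proof}
Choose $u\in\Sigma$ with $\M(b/Au)$ minimal and let $e=[o(u/Ab)]$. By
Lemma \ref{Lcb}, $e\in\Sigma\cap\dcl(Ab)$ and
$\M(b/Ae)=\M(b/Aeu)\leq\M(b/Au)$. So no member of $\Sigma$ lowers the
rank of $b$ over $Ae$.
\end{proof}

\begin{cor}\label{Cint}
Suppose that $A\subseteq D$, $x\ind_A D$ and $x\dep_D u$. Then there
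are $e\in\dcl(Ax)\smallsetminus\acl(A)$ and conjugates
$D_1u_1,\dots,D_Nu_N$ of $Du$ over $Ax$ such that
\[x\ind_A D_1\dots D_N\qquad\mbox{and}\qquad
e\in\acl(D_1u_1\dots D_Nu_N).\]
\end{cor}
\begin{proof}
Apply Lemma \ref{Lcb} to $Z=o(Du/Ax)$ and put $e=[Z]$. We have
$Du\ind_{Ae}x$ and $Du\dep_A x$, so $e\notin\acl(A)$. The $D_i$ are
independent over $Ax$ and each is independent from $x$ over $A$, so
$x\ind_A D_1\dots D_N$.
\end{proof}

\begin{lem}\label{Lone}
If $0<\M(x/A)<\omega$ then there are $d\supseteq A$ and $u$ such that
$x\ind_A d$, $\M(u/d)=1$ and $u\in\acl(dx)$.
\end{lem}
\begin{proof}
Let $n=\M(x/A)$. Choose $u$ with $\M(x/Au)=n-1$ and, subject to this,
with $\M(u/A)$ minimal. By Lemma \ref{Lcb} the name of $o(x/Au)$ is
another candidate and has finite rank over $A$. So
$0<\M(u/A)<\omega$. Choose $d\supseteq A$ with $\M(u/d)=1$ and
$d\ind_{Au}x$. Then $\M(x/du)=n-1$.

Suppose that $x\dep_A d$. Then $\M(x/d)=n-1$, so $V=o(x/du)$ is
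clopen both in $o(x/d)$ and in $o(x/Au)$. Its name $e$ lies in
$\acl(d)\cap\acl(Au)$, and $\M(x/Ae)=n-1$ by Lemma \ref{Lcb}. Since
$u\notin\acl(d)$ we have $u\notin\acl(Ae)$, and hence
\[\M(u/A)=\M(u/Ae)+\M(e/A)>\M(e/A).\]
This contradicts the choice of $u$. Therefore $x\ind_A d$. It follows
that $u\dep_d x$, and so $u\in\acl(dx)$.
\end{proof}

\section{Subspaces of an orbit of rank $\omega$}

Assume in this section that some orbit has infinite rank. After
naming parameters we get an orbit $P$ over $\emptyset$ of rank
exactly $\omega$. For any finite $B$ put
\[\cl(B)=\{x\in P\mid x\dep B\}=\{x\in P\mid \M(x/B)<\omega\}.\]
By Fact \ref{F1}(ii) this set is closed and nowhere dense in $P$.
On subsets of $P$ the operator $\cl$ is a pregeometry: transitivity
follows from Fact \ref{F1}(v), and exchange from symmetry. Dimension
will always refer to this pregeometry. If $B\subset P$ and
$x_i\notin\cl(Bx_1\dots x_{i-1})$ for all $i\leq k$, we call
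$\bar x$ \emph{free over $B$}; in that case $o(\bar x/B)$ is open in
$P^k$.

\smallskip
For $x\in P$ let $x^*=[\cl(x)]\in\dcl(x)$. The orbit $o(x/x^*)$ lies
in $\cl(x)$, so it has finite rank, and therefore $\M(x^*)=\omega$.
If $x^*\neq y^*$ then $x\ind y$, and so $x^*\ind y^*$. Replacing $P$
by $o(x^*)$, we may and will assume that $\cl(x)=\{x\}$ for all
$x\in P$.

\begin{dfn}
A \emph{subspace} is a set $F=\cl(\bar a)$, where $\bar a$ is a
finite tuple from $P$.
\end{dfn}

A subspace $F$ is compact and has a name $c$. Every $x\in F$ has
finite rank over $c$, because $o(x/c)\subseteq F$ is nowhere dense in
$P$. The next lemma is the profinite counterpart of the fact, proved
in \cite{T}, that independent points of a subspace stay independent
over its name.

\begin{lem}\label{Lopen}
Let $F$ be a subspace with name $c$, let $v$ be a finite, possibly
empty, tuple from $F$, and let $\bar x\in F^k$ be free over $v$. Then
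$o(\bar x/cv)$ is open in $F^k$. In particular, distinct points of
$F$ are independent over $c$.
\end{lem}
\begin{proof}
Choose $\bar y$ such that $\bar x\bar y$ is free over $v$ and
$F=\cl(v\bar x\bar y)$. The orbit of $\bar x\bar y$ over $v$ is open
in a power of $P$. So for every $\bar x'\in F^k$ close enough to
$\bar x$ there is $g\in G_v$ with $g(\bar x\bar y)=\bar x'\bar y$.
Then $gF=\cl(v\bar x'\bar y)$ is contained in $F$ and has the same
dimension. Thus $gF=F$ and $g\in G_{cv}$. The last assertion is the
case $k=2$, $v=\emptyset$.
\end{proof}

\begin{lem}\label{Lbig}
There are subspaces $F_0\subseteq F$ and a non-isolated point $z$ of
$F_0$ such that every neighbourhood of $z$ in $F$ has dimension at
least $\dim F_0+2$.
\end{lem}
\begin{proof}
First note that $\cl(B)$ has finite dimension for every finite
$B\subset X^{eq}$. Indeed, if $a_1,a_2,\ldots\in\cl(B)$ were
independent then $a_{k+1}\dep_{a_1\dots a_k}B$ would hold for all
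$k$, and the ordinals $\M(B/a_1\dots a_k)$ would decrease strictly.

Take $x\in P$ and $B$ with $\M(x/B)=1$. Then $\cl(B)$ is infinite,
and a basis of it spans an infinite subspace $F_0$. Let $n=\dim F_0$.
By compactness $F_0$ has a non-isolated point $z$; extend it to a
basis $z\bar a_0$ of $F_0$. Choose conjugates
$\bar a_1,\dots,\bar a_{n+1}$ of $\bar a_0$ over $z$ so that
$\bar a_0,\dots,\bar a_{n+1}$ are independent over $z$. Their
concatenation is free over $z$. Let
$F=\cl(z\bar a_0\dots\bar a_{n+1})$. The point $z$ is non-isolated in
each $\cl(z\bar a_j)$. So any neighbourhood of $z$ contains points
$y_j\in\cl(z\bar a_j)\smallsetminus\{z\}$ for $j=0,\dots,n+1$, and
these $n+2$ points are free over $z$.
\end{proof}

We now show that the generic points of $F$ are not foreign to $F_0$,
although independent pairs of them are independent from $F_0$. In a
stable theory this is the situation that yields a generically
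2-transitive binding group.

\begin{prop}\label{Pgeo}
There are a finite set $A$, an $A$-class $\Sigma$ and an element $x$
such that:
\begin{enumerate}[(i)]
\item $x$ is not foreign to $\Sigma$ over $A$;
\item $x_1x_2\ind_A\Sigma$ whenever $x_1,x_2\in o(x/A)$ and
$x_1\ind_A x_2$.
\end{enumerate}
\end{prop}
\begin{proof}
Take $F_0$, $F$ and $z$ from Lemma \ref{Lbig}, and let $n=\dim F_0$.
Let $c_0,c$ be the names of $F_0,F$ and put $A=cc_0$. Let $\Sigma$
consist of the elements algebraic over $A$ and finitely many points
of $F_0$. By Lemma \ref{Lopen} the orbit $Y=o(z/c)$ is open in $F$.
So it is infinite and, by homogeneity, each of its non-empty open
subsets has dimension at least $n+2$. Likewise $o(z/c_0)$ is open in
$F_0$ and infinite. Its open subset $Y\cap o(z/c_0)$ is therefore
uncountable, and we can fix
\[y\in (Y\cap F_0)\smallsetminus\acl(A).\]

(i) Since $0<\M(y/c)<\omega$, Lemma \ref{Lone} gives $d\ni c$ and $u$
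with $y\ind_c d$, $\M(u/d)=1$ and $u\in\acl(dy)$. Corollary
\ref{Cint} then gives $e\in\dcl(cy)\smallsetminus\acl(c)$ and
conjugates $d_iu_i$ of $du$ over $cy$ such that, for
$D=d_1\dots d_N$, we have $y\ind_c D$ and $e\in\acl(Du_1\dots u_N)$.

We claim that $y\in\dcl(ce)$. Otherwise some $y'\neq y$ is conjugate
to $y$ over $ce$. Then $e\in\dcl(cy)\cap\dcl(cy')$, while
$y\ind_c y'$ by Lemma \ref{Lopen}. This forces $e\in\acl(c)$, a
contradiction. Hence $y\in\acl(Du_1\dots u_N)$.

After moving the $d_iu_i$ by a single element of $G_{cy}$ we may
assume that $D\ind_{cy}c_0$. Then $y\ind_A D$, so $y\notin\acl(AD)$.
Consequently there is $i$ such that $y\dep_E u_i$, where
$E=ADu_1\dots u_{i-1}$. Since $\M(u_i/d_i)=1$, it follows that
\[u_i\ind_{d_i}E,\qquad u_i\in\acl(Ey)\smallsetminus\acl(E).\]
Let $x$ be a conjugate of $y$ over $d_iu_i$ with $x\ind_{d_iu_i}E$.
Then $x\ind_{d_i}E$ and $x\ind_c d_i$, so $x\ind_c E$. Also
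$u_i\in\acl(d_ix)$. Thus $u_i$ lies in $\acl(Ex)\cap\acl(Ey)$ but not
in $\acl(E)$, and so $x\dep_E y$. As $x\ind_A E$ and $y\in\Sigma$,
this proves (i).

\smallskip
(ii) We have $x\in Y$ and $x\ind_c A$, so both $o(x_1/A)$ and
$o(x_2/Ax_1)$ are open in $Y$ and have dimension at least $n+2$. The
subspace $F_0$ is $G_A$-invariant and has dimension $n$, so
$x_1\notin F_0$. The subspace spanned by $F_0$ and $x_1$ is
$G_{Ax_1}$-invariant and has dimension $n+1$, so it does not contain
$x_2$. Now let $v$ be any finite tuple from $F_0$ which spans it.
Then $c_0\in\dcl(v)$ and $x_1x_2$ is free over $v$. By Lemma
\ref{Lopen}, $o(x_1x_2/Av)$ is open in $F^2$, so $x_1x_2\ind_A v$.
Every member of $\Sigma$ is algebraic over $Av$ for some such $v$.
\end{proof}

\section{Proof of Theorem \ref{Thm1}}

It remains to show that the two conclusions of Proposition
\ref{Pgeo} are incompatible. We first construct a group out of
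members of $\Sigma$. Obtaining binding groups without stationarity
from a configuration of this kind is an idea of Ben-Yaacov and Wagner
\cite{BW} in simple theories. For $m$-normal profinite structures a
group configuration theorem was proved by Newelski \cite{N3}. We
cannot assume $m$-normality, so we give a direct version of the
Weil--Hrushovski group chunk argument. It is short because
finite-valued correspondences become functions on passing to an open
subgroup of $G$.

\begin{lem}\label{Lgroup}
Let $\Sigma$ be an $A$-class. Suppose that $b\ind_A\Sigma$ and
$o(b/A)\subseteq\acl(b\Sigma)$. Then there are $C\in\Sigma$
containing $A$, a clopen neighbourhood $O$ of $b$ in $o(b/A)$, and an
abelian group $\Gamma\subset\Sigma$ acting regularly on $O$, such
that $O$, $\Gamma$, the multiplication and the action are all
$G_C$-invariant.
\end{lem}
\begin{proof}
Name $A$. The hypotheses hold for every conjugate of $b$. Let
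$b_0=b,b_1,b_2$ be independent conjugates of $b$. For $i<j$ Corollary
\ref{Cpart} gives $u_{ij}\in\Sigma\cap\dcl(b_ib_j)$ with
$b_ib_j\ind_{u_{ij}}\Sigma$. Write $p=u_{01}$, $q=u_{12}$,
$r=u_{02}$, and consider the triples
\[(b_0,p,b_1),\qquad(b_1,q,b_2),\qquad(b_0,r,b_2),\qquad(p,q,r).\]

We claim that in each triple any two entries are independent and the
third is algebraic over them. Since $b_i$ and $b_j$ are
interalgebraic over a member of $\Sigma$, they are interalgebraic
over $u_{ij}$. Together with $b_i\ind\Sigma$ this settles the first
three triples. Next, $r\in\acl(b_0b_2)\subseteq\acl(b_0pq)$ and
$b_0\ind pqr$, so $r\in\acl(pq)$. Also $p\ind_{b_1}q$ and
$b_1\ind q$, so $p\ind q$. The remaining cases are symmetric.

Choose an open subgroup $H\leq G$ such that any member of $H$ fixing
two entries of one of the triples fixes the third. On the $H$-orbit
of a triple each coordinate is then a continuous, $H$-equivariant
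function of the other two. By independence, the domain of this
function is open in the product of the two $G$-orbits. Write the four
$H$-orbits as the sets of triples
\[(w,s,\varphi_s(w)),\qquad(w,s,\psi_s(w)),\qquad
(w,s,\theta_s(w)),\qquad(s,t,s*t),\]
respectively. The elements $b,p,q$ are independent, so the $H$-orbit
of $(b,p,q)$ is open in $o(b)\times o(p)\times o(q)$. Hence
\begin{equation}\label{e1}
\psi_t(\varphi_s(w))=\theta_{s*t}(w)\qquad
\mbox{for all $(w,s,t)$ near $(b,p,q)$.}
\end{equation}

For $(s,w)$ near $(p,b)$ put $\tau_s(w)=\varphi_p^{-1}(\varphi_s(w))$.
This function is continuous and injective in each variable, and
$\tau_p(w)=w$. The map $s\mapsto\tau_s(b)$ takes neighbourhoods of
$p$ onto neighbourhoods of $b$, because the equation
$\varphi_s(b)=\varphi_p(w)$ can be solved continuously for $s$. For
$s,t$ near $p$ define $q_s$ and $\mu(s,t)$ by
\[p*q_s=s*q,\qquad \mu(s,t)*q=t*q_s.\]
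These functions are continuous, $q_p=q$ and $\mu(p,p)=p$. Both $\tau$
and $\mu$ are $H_{pq}$-equivariant. Let $(s,t,w)$ be near $(p,p,b)$
and put $w'=\tau_t(w)$. By (\ref{e1}),
\[\psi_q\varphi_s(w')=\theta_{s*q}(w')=\psi_{q_s}\varphi_p(w')
=\psi_{q_s}\varphi_t(w)=\theta_{t*q_s}(w)=\psi_q\varphi_{\mu(s,t)}(w).\]
Since $\psi_q$ is injective, we get
\begin{equation}\label{e2}
\tau_s(\tau_t(w))=\tau_{\mu(s,t)}(w).
\end{equation}

Choose clopen neighbourhoods $U\subseteq U_1$ of $p$ and $\Omega$ of
$b$ such that $\tau$ is defined on $U_1\times\Omega$,
$\mu(U\times U)\subseteq U_1$, and (\ref{e2}) holds on
$U\times U\times\Omega$. The compact set
$\{\tau_s(b)\mid s\in U_1\smallsetminus U\}$ does not contain $b$, so
we may shrink $\Omega$ to be disjoint from it. Put
\[\Gamma_1=\{s\in U\mid \tau_s(\Omega)\subseteq\Omega\}.\]
This is a clopen neighbourhood of $p$. If $s,t\in\Gamma_1$ then
$\tau_{\mu(s,t)}$ maps $\Omega$ into itself by (\ref{e2}). By the
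choice of $\Omega$ this gives $\mu(s,t)\in U$, so
$\mu(s,t)\in\Gamma_1$. Thus $(\Gamma_1,\mu)$ is a compact topological
monoid, acting faithfully on $\Omega$ by injective maps. Its only
idempotent is the identity. The closure of the set of positive powers
of any element is a compact commutative semigroup and so contains an
idempotent. Hence every element is invertible, and $\Gamma_1$ is a
profinite group. It acts freely on $\Omega$, since $\tau_s(w)$ is
injective in $s$.

Let $K$ be the open subgroup of $H_{pq}$ which preserves $U$ and
$\Omega$. It acts on $\Gamma_1$ by automorphisms. With this
structural group $\Gamma_1$ is small and $m$-stable, because $X$ is.
By Fact \ref{F2} it has an open abelian subgroup $\Gamma$. The orbit
$O=\Gamma b$ is compact and contains a neighbourhood of $b$, so it is
clopen. The subgroup of $K$ preserving $\Gamma$ and $O$ is open in
$G_{pq}$, so it equals $G_C$ for some $C\in\acl(pq)\subseteq\Sigma$.
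Finally, $\Gamma\subseteq o(p)\subset\Sigma$.
\end{proof}

An abelian group cannot move two independent points independently.
The next proposition turns this into a statement about $\Sigma$.

\begin{prop}\label{Ppair}
Let $\Sigma$ be an $A$-class and suppose that $x$ is not foreign to
$\Sigma$ over $A$. Then there are $x_1,x_2\in o(x/A)$ and
$u\in\Sigma$ such that $x_1\ind_A x_2$ and $x_1x_2\dep_A u$.
\end{prop}
\begin{proof}
Name $A$ and suppose that the conclusion fails. By Corollary
\ref{Cint} there are $a\in\dcl(x)\smallsetminus\acl(\emptyset)$ and
$D$ such that $a\ind D$ and $a\in\acl(D\Sigma)$. Let $Y=o(a)$. Any
independent pair from $Y$ is definable over an independent pair from
$o(x)$, by two applications of Fact \ref{F1}(ii). So
\begin{equation}\label{e3}
yy'\ind\Sigma\qquad\mbox{for all independent $y,y'\in Y$.}
\end{equation}
In particular $y\ind\Sigma$ for every $y\in Y$.

The open set $o(a/D)$ lies in $\acl(D\Sigma)$, and finitely many of
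its translates cover $Y$. So $Y\subseteq\acl(D'\Sigma)$ for some
finite $D'$. Choose a non-empty tuple $b$ from $Y$ and $u\in\Sigma$
with $\M(D'/bu)$ minimal. Given $y\in Y$, take $v\in\Sigma$ with
$y\in\acl(D'v)$. By minimality $y\ind_{buv}D'$, so $y\in\acl(buv)$.
Thus $Y$, and with it $o(b)$, is contained in $\acl(b\Sigma)$.

By Corollary \ref{Cpart} there is $e\in\Sigma\cap\dcl(b)$ with
$b\ind_e\Sigma$. Apply Lemma \ref{Lgroup} over $e$ to obtain $C$, $O$
and $\Gamma$. Let $\pi\colon o(b/e)\to Y$ be the first coordinate,
and let $y=\pi(b)$. Choose
\[b'\in O\cap o(b/ey)\qquad\mbox{with}\qquad b'\ind_{ey}Cb,\]
and write $b'=\delta b$ with $\delta\in\Gamma$. Then
$\pi(\delta b)=\pi(b)$, so $\pi(\delta w)=\pi(w)$ for all
$w\in o(b/C\delta)\subseteq O$. Since $C\delta\in\Sigma$, this orbit
is open in $o(b/e)$. So we can choose
\[b''\in o(b/C\delta)\qquad\mbox{with}\qquad b''\ind_e Cbb'.\]
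Write $b''=\gamma b$ with $\gamma\in\Gamma$, and let $y'=\pi(b'')$.
As $\Gamma$ is abelian,
\[\pi(\gamma b)=y'=\pi(\delta\gamma b)=\pi(\gamma b').\]
Thus $y'\in\dcl(C\gamma b)\cap\dcl(C\gamma b')$. The choices of $b'$
and $b''$ give $b'\ind_{ey}Cbb''$. Since $\gamma\in\dcl(Cbb'')$, it
follows that $b'\ind_{C\gamma y}b$. Therefore
\[y'\in\acl(C\gamma y).\]

On the other hand $y'\ind_e y$ and $y'\ind e$, so $y'\ind y$. By
(\ref{e3}) we have $yy'\ind C\gamma$, and hence $y'\ind C\gamma y$.
So $y'\in\acl(\emptyset)$, which is impossible because $Y$ is an
infinite orbit.
\end{proof}

\noindent\emph{Proof of Theorem \ref{Thm1}.} If some orbit had
infinite rank, Proposition \ref{Pgeo} would provide $A$, $\Sigma$ and
$x$ contradicting Proposition \ref{Ppair}. \qed

\section{Proof of Theorem \ref{Thm2}}

We now drop the assumption of $m$-stability. We will build an orbit
$P$ together with a tree of closed subsets of $P$, called flats, in
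which incomparable flats have finite intersection. No flat other than
$P$ will be determined by finitely many of its points.

\smallskip
Fix a countable ordinal $\alpha\geq1$; the case $\alpha=0$ is
trivial. A \emph{sort} is a finite sequence of ordinals
$\alpha=\rho_0>\rho_1>\dots>\rho_k\geq1$. The parent of a sort other
than $(\alpha)$ is obtained by deleting the last term. Write the
countable set of sorts as the union of finite sets
$S_0=\{(\alpha)\}\subseteq S_1\subseteq\cdots$, each closed under
parents, with $|S_{i+1}\smallsetminus S_i|\leq1$.

\smallskip
For each $i$ we define \emph{level $i$}. It consists of a finite set
$P_i$, a finite rooted tree $L_i$, and a finite group $G^i$ acting on
both. Each node $l\in L_i$ has a sort in $S_i$, compatibly with
parents, and a set of points $|l|\subseteq P_i$. We write $k\leq l$
if $k=l$ or $k$ is a descendant of $l$; in that case
$|k|\subseteq|l|$. The root has sort $(\alpha)$ and point set $P_i$.
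The group preserves all of this.

Level $0$ has one point, one node and the trivial group. Suppose that
level $i$ is given. For $x\in P_i$ let $W_x$ be the vector space over
$\mathbb F_2$ with basis $\{e_l\mid x\in|l|\}$. For $x\in|l|$ let
$T_{x,l}\leq W_x$ be spanned by those $e_k$ for which $k\leq l$. Then
\begin{equation}\label{e4}
\begin{array}{ll}
0\neq T_{x,k}\subseteq T_{x,l} & \mbox{if $k\leq l$, and the
inclusion is proper if $k<l$;}\\[2pt]
T_{x,k}\cap T_{x,l}=0 & \mbox{if $k$ and $l$ are incomparable.}
\end{array}
\end{equation}
Put $P_{i+1}=\{(x,w)\mid x\in P_i,\ w\in W_x\}$. A \emph{lift} of
$l\in L_i$ is a pair $(l,\lambda)$, where $\lambda$ assigns to each
$k\geq l$ and each $x\in|k|$ a coset $\lambda(k,x)$ of $T_{x,k}$ in
$W_x$, in such a way that $\lambda(k,x)\subseteq\lambda(k',x)$ for
$k\leq k'$. The lift has the same sort as $l$, its parent is obtained
by restricting $\lambda$, and its point set is
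\[\{(x,w)\mid x\in|l|,\ w\in\lambda(l,x)\}.\]
The root has a unique lift. The tree $L_{i+1}$ consists of all lifts
and, if $S_{i+1}\smallsetminus S_i=\{s\}$, of the following extra
nodes: every lift whose sort is the parent of $s$ receives one child
of sort $s$, with the same point set. Finally,
\[G^{i+1}=\Bigl(\prod_{x\in P_i}W_x\Bigr)\rtimes G^i,\]
where the first factor acts by translations and $G^i$ acts by
transport of structure.

\smallskip
Let $P$ and $G$ be the inverse limits of the $P_i$ and the $G^i$. For
a sort $s$ let $L^s$ be the inverse limit of the sets of nodes of
sort $s$. Members of $P$ are \emph{points} and members of the $L^s$
are \emph{flats}. The image at level $i$ of a point or flat $b$ is
denoted by $b_i$; for flats it is defined for all large $i$. The
flats again form a tree. A flat $l$ has the closed point set
$|l|=\varprojlim|l_i|$, which projects onto each $|l_i|$. Let
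$\rho(l)$ be the last term of the sort of $l$.

Let $X$ be the disjoint union of $P$ and the one-point
compactification of $\bigsqcup_sL^s$. The compact group $G$ acts
continuously on $X$, so its image makes $X$ a profinite structure.
The added point is fixed, and we ignore it.

\begin{lem}\label{Lflat}
Let $k$ and $l$ be flats.
\begin{enumerate}[(i)]
\item $|l|$ has no isolated points. If $k<l$ then $|k|$ is nowhere
dense in $|l|$.
\item If $k,l$ are incomparable then $|k|\cap|l|$ is finite, and it
projects onto $|k_i|\cap|l_i|$ for all large $i$.
\item If $x\in|l|$ and $1\leq\beta<\rho(l)$ then $l$ has a child $k$
with $\rho(k)=\beta$ and $x\in|k|$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) For large $i$ the part of $|l_{i+1}|$ above a point
$x\in|l_i|$ is a coset of $T_{x,l_i}$. By (\ref{e4}) it has at least
two elements, and it is not contained in $|k_{i+1}|$.

(ii) For large $i$ the nodes $k_i$ and $l_i$ are incomparable. By
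(\ref{e4}) the projection
$|k_{i+1}|\cap|l_{i+1}|\to|k_i|\cap|l_i|$ is then injective. So it is
bijective for all large $i$.

(iii) At the level $j$ where the required sort appears, $l_j$ has a
child $k_j$ of that sort with $|k_j|=|l_j|$. Given $k_i$, choose for
each $y\in|k_i|$ a coset of $T_{y,k_i}$ inside the coset which
$l_{i+1}$ has at $y$. For $y=x_i$ choose the one through $x_{i+1}$.
This defines $k_{i+1}$.
\end{proof}

\begin{dfn}
A finite set $B$ of points and flats is \emph{full} if it contains
the root, is closed under parents, and contains $|k|\cap|l|$ for all
incomparable $k,l\in B$. A full set $B$ is \emph{separated at level
$i$} if:
\begin{enumerate}[(a)]
\item the map $b\mapsto b_i$ is defined and injective on $B$;
\item $z\in|l|$ iff $z_i\in|l_i|$, for all points $z$ and flats $l$
of $B$;
\item for incomparable $k,l\in B$, every member of $|k_i|\cap|l_i|$
is $z_i$ for some point $z\in B$.
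\end{enumerate}
\end{dfn}

By Lemma \ref{Lflat}(ii) every finite set lies in a least full set,
which is algebraic over it, and every full set is separated at some
level. Condition (a) implies that incomparable flats of $B$ have
incomparable images, since $B$ is closed under parents.

Separation at level $i$ implies separation at level $i+1$. This is
clear for (a) and (b). For (c), a member of $|k_{i+1}|\cap|l_{i+1}|$
lies above $z_i$ for some $z\in B$. By (b) we have $z\in|k|\cap|l|$,
so by (\ref{e4}) that member is $z_{i+1}$.

\begin{lem}\label{Lhom}
Suppose that full sets $B$ and $B'$ are separated at level $i$ and
have the same image at that level. Let $b\mapsto b'$ be the bijection
given by $b_i=b'_i$. Then some $g\in G$ satisfies $gb=b'$ for all
$b\in B$.
\end{lem}
\begin{proof}
The bijection preserves sorts, parents and incidence. We first find
$(w_x)\in\prod_{x\in P_i}W_x$ which takes $b_{i+1}$ to $b'_{i+1}$ for
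all $b\in B$.

Suppose that $x=z_i$ for a point $z\in B$. Let $w_x$ be the
translation taking $z_{i+1}$ to $z'_{i+1}$. If $l\in B$ and
$x\in|l_i|$ then $z\in|l|$ and $z'\in|l'|$ by (b). So the cosets of
$l_{i+1}$ and $l'_{i+1}$ at $x$ pass through $z_{i+1}$ and $z'_{i+1}$
respectively, and $w_x$ takes the first to the second.

For any other $x$, the flats $l\in B$ with $x\in|l_i|$ form a chain
by (c). Let $l$ be the least of them, and let $w_x$ take the coset of
$l_{i+1}$ at $x$ to that of $l'_{i+1}$. Then $w_x$ also matches the
cosets of the larger flats, as these are determined by inclusion.

Since $B$ is closed under parents, $(w_x)$ is as required. Lift it to
$g_i\in G$, an element with trivial image in $G^i$. The sets $g_iB$
and $B'$ satisfy the hypothesis at level $i+1$, so we can repeat the
argument. The products $g_j\cdots g_{i+1}g_i$ converge to the desired
$g$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{Thm2}.} Given a finite tuple,
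take the least full set containing it and a level at which this set
is separated. By Lemma \ref{Lhom} the orbit of the tuple is
determined by that level and by the images there of the set and of
the tuple. There are only countably many such data, so $(X,G)$ is
small.

Let $B$ be full and let $x\in P\smallsetminus B$. The flats of $B$
through $x$ form a chain; let $l=l(x/B)$ be the least of them. We
claim that $o(x/B)$ is an open subset of $|l|$. It is clearly
contained in $|l|$. Choose $i$ such that the full set $B\cup\{x\}$ is
separated at level $i$. If $x'\in|l|$ and $x'_i=x_i$, then
$x'\notin B$ and $x'$ lies on exactly the same flats of $B$ as $x$.
So $B\cup\{x'\}$ is also separated at level $i$, and $x'\in o(x/B)$
by Lemma \ref{Lhom}. This proves the claim.

We now show, by induction on $\rho(l)$, that
\[\M(x/B)=\rho(l(x/B)).\]
It is enough to consider full extensions $B'\supseteq B$. If
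$x\in B'$ then $\M(x/B')=0$, and $x\dep_B B'$ because $|l|$ has no
isolated points. Otherwise let $k=l(x/B')$, so that $k\leq l$. If
$k=l$ then $x\ind_B B'$ by the claim. If $k<l$ then $x\dep_B B'$ by
Lemma \ref{Lflat}(i), and $\M(x/B')=\rho(k)<\rho(l)$ by induction.
Hence $\M(x/B)\leq\rho(l)$.

Conversely, taking $B'=B\cup\{x\}$ shows that $\M(x/B)\geq1$. For
$1\leq\beta<\rho(l)$ take $k$ from Lemma \ref{Lflat}(iii), and let
$B'$ be the least full set containing $B\cup\{k\}$. All flats of $B$
through $x$ are comparable with $k$, so $x\notin B'$ and
$l(x/B')=k$. Thus $\M(x/B)\geq\beta+1$, and the formula is proved.

When $B$ consists of the root alone, the formula gives
$\M(x)=\alpha$ for every $x\in P$. \qed

\begin{rmk}
Suppose that $\alpha\geq2$ and let $l$ be a child of the root. Any
distinct points of $P$ are independent, and every point of the
infinite set $|l|$ depends on $l$. As in the proof of Lemma
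\ref{Lbig}, this gives $\M(l)=\infty$. So the argument for Theorem
\ref{Thm1} breaks down at its first use of $m$-stability in Section
2: the set $\cl(l)$ has infinite dimension.

A structure is \emph{$m$-normal} if for all $a$ and $A$ there is a
clopen $U\ni a$ such that $U\cap o(a/A)$ has finitely many conjugates
over $a$. Our examples are not $m$-normal. Indeed, for $x\in|l|$ the
set $U\cap o(x/l)$ is infinite, so it determines $l$ by Lemma
\ref{Lflat}(ii). But $l\notin\acl(x)$, because $\M(x)<\infty$.
\end{rmk}

We finish by translating the two theorems to a small stable theory
$T$ with monster model $\mathfrak C$. For finite $A\subseteq B$ and
$q\in S(B)$, let $\Tr_A(q)$ be the space of strong types over $A$
consistent with $q$. Following Newelski, for $p\in S(A)$ we put
$\M(p)\geq\beta+1$ if $p$ has a nonforking extension $q$ over a
finite set such that $\M(q)\geq\beta$ and $\Tr_A(q)$ is nowhere dense
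in $\Tr_A(p)$.

\medskip
\noindent\emph{Proof of Corollary \ref{Cor3}.} (i) Fix a finite $A$
and let $G=\Aut(\acl^{eq}(A)/A)$. Let $X$ be the one-point
compactification of the disjoint union of the countably many spaces
$\Tr_A(p)$, where $p$ ranges over the types of finite tuples over
$A$. Write $b^*=\stp(b/A)$. The image of $\Aut(\mathfrak C/Ab)$ in
$G$ is the stabilizer of $b^*$. If $b_1,\dots,b_k$ are
forking-independent over $A$ then, by stationarity,
$(b_1\dots b_k)^*$ has the same stabilizer as $(b_1^*,\dots,b_k^*)$.
The orbit of the latter tuple is determined by
$\tp(b_1\dots b_k/A)$, so $(X,G)$ is small.

Suppose that $q=\tp(a/Ab)$ does not fork over $A$. Then
$\Tr_A(q)=o(a^*/b^*)$. Restriction is a homeomorphism
$\Tr_{Ab}(q)\to\Tr_A(q)$, and it takes $\Tr_{Ab}(q')$ onto
$\Tr_A(q')$ for every nonforking extension $q'$ of $q$. Any finite
tuple of parameters from $X$ can be realized independently from $ab$
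over $A$. Therefore induction on the rank gives
$\M(q)=\M(a^*/b^*)$. So $X$ is $m$-stable, and Theorem \ref{Thm1}
shows that all types over $A$ have finite $\M$-rank.

\smallskip
(ii) Take $(X,G)$ from Theorem \ref{Thm2} and write $X$ as an inverse
limit of finite $G$-sets $X_i$. Equip $X\times\omega$, for all $i,k$
and every $G$-orbit $R\subseteq X_i^k$, with a predicate for the
$k$-tuples whose image lies in $R$. Let $T$ be the theory of this
structure. The sets $X_i$ are finite sorts of $T^{eq}$, and naming
their elements turns $T$ into a theory of unary predicates. Hence $T$
is weakly minimal, and the strong $1$-types over $\emptyset$
correspond to the points of $X$.

Let $\pi\colon\mathfrak C\to X$ be the resulting map. The
automorphisms of $\mathfrak C$ are exactly the permutations which
induce a member of $G$ on $X$. So the type of a tuple $\bar b$ is
determined by the equalities among its entries and the orbit of
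$\pi(\bar b)$, and $T$ is small. For $a\notin B$ the type $\tp(a/B)$
does not fork over $\emptyset$, and
$\Tr_\emptyset(\tp(a/B))=o(\pi(a)/\pi(B))$. As in (i), it follows
that $\M(\tp(a))=\M(\pi(a))$, which equals $\alpha$ for a suitable
$a$. \qed

\bigskip
Both the infinite ordinal ranks and the failure of $m$-normality in
our examples come from elements of rank $\infty$. Theorem \ref{Thm1}
shows that the first cannot occur without such elements. We do not
know whether the second can.

\begin{que}
Is every small $m$-stable profinite structure $m$-normal?
\end{que}

\end{document}
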